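\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Src}{Src}
\DeclareMathOperator{\inp}{in}
\DeclareMathOperator{\outp}{out}
\newcommand{\Gon}{\text{-}\mathsf{Gon}}
\newcommand{\Seg}{\text{-}\mathsf{Segal}}

\title[Polygon equations and higher Segal conditions]{A short proof of the correspondence between polygon equations and higher Segal conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Mihalache and Mochida identifies set-theoretic solutions of the (dual) $n$-gon equation with lower or upper $(n-3)$-Segal semi-simplicial sets that are trivial below degree $n-3$. In this paper, we give a short self-contained proof of all five equivalences of categories in their theorem. Both directions follow from one extension property of colorings, which is proved by a single induction for all the equations at once.
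\end{abstract}

\maketitle

\section{Introduction}

The polygon equations of Dimakis and M\"uller-Hoissen~\cite{DM} form a sequence that begins with idempotency, (co)associativity, and the pentagon equation. The higher Segal conditions of Dyckerhoff and Kapranov~\cite{DK} (see also \cite{Dyc,Pog}) ask that a simplex be freely determined by its restriction to a triangulation of a cyclic polytope. The two subjects meet in \cite[Corollary~3.7.4]{DK}, where bijective solutions of the pentagon equation are matched with $2$-Segal semi-simplicial sets having one vertex and one edge. Mihalache and Mochida~\cite[Theorem~7.3]{MM} extended this to every polygon equation and its dual, and to solutions that need not be bijective.

Their proof has two halves. The first adapts an argument of Korepanov, Sharygin, and Talalaev~\cite{KST} for simplex equations. It shows that the colorings of a simplex permitted by a solution are freely determined on certain faces, which we call sources. It uses an order on faces, an explicit list of the extremal faces (Gale's evenness criterion), a lemma comparing the minimal and maximal faces of $\Delta^{n-1}$, and a recursion over partial colorings of lower sets. The second half recovers the equation from a Segal semi-simplicial set. It forms limits over the two parts of the boundary of $\Delta^{n-1}$ and inverts their restriction maps along chains of intermediate triangulations.

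A closely related result is due to Hackney~\cite{Hac}: a simplicial set is lower (resp.\ upper) $d$-Segal exactly when it is $(d+1)$-coskeletal and the corresponding condition holds in degrees $d+1$ and $d+2$. Its proof works with Walde's cubical form of the Segal conditions~\cite{Wal} and with d\'ecalage. The result is stated for simplicial sets, while the objects considered here usually have no degeneracies~\cite[Proposition~7.1]{MM}.

\medskip

Our purpose is to give a simpler proof of the theorem of Mihalache and Mochida, using only the definitions. We work with an \emph{arbitrary} map $T$ between the appropriate powers of a set $X$, and with the map $r_N$ that restricts $T$-colorings of $\Delta^N$ to the sources. We show that
\[
\text{$T$ is a solution}
\iff \text{$r_{n-1}$ is surjective}
\iff \text{every $r_N$ is bijective}.
\]
The argument differs from that of \cite{MM} in two places.
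\begin{enumerate}[label=(\arabic*)]
\item We do not verify consistency while a coloring is being built. We first color all faces by arbitrarily chosen rules, and then show that on every $(n-1)$-face the result equals a coloring supplied by the equation. With this induction hypothesis, the inductive step is the single chain of equalities~\eqref{eq:chain}. Gale's criterion, the comparison lemma, and partial colorings are no longer needed.
\item The second half needs no construction of its own. The Segal map in degree $N$ factors through $r_N$, so $r_N$ is surjective. This yields both the equation and the isomorphism between the given semi-simplicial set and the one formed by colorings.
\end{enumerate}

Several ideas are inherited from \cite{KST,MM}: the colorings themselves, the reading of the equation as a consistency condition for them, recursion along an acyclic relation on faces, and the comparison of two competing rules inside the face they span. The last of these is in the spirit of Newman's diamond lemma~\cite{New}. No result from these papers is assumed.

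\medskip

Section~\ref{sec:def} recalls the equations and their colorings. Section~\ref{sec:ext} proves the equivalences displayed above. Section~\ref{sec:segal} recalls the Segal conditions and deduces the theorem (Theorem~\ref{thm:main}).

\section{Polygon equations and colorings}\label{sec:def}

\subsection{Notation}

Fix $n\geq 3$ and put $d\coloneqq n-3$. An $m$-face of $\Delta^N=[0,1,\ldots,N]$ is a subset $\sigma=[v_0,\ldots,v_m]$ with $v_0<\cdots<v_m$. We identify it with $\Delta^m$ by the order-preserving bijection. We call $i$ the \textbf{position} of $v_i$ in $\sigma$, and write $\partial_i\sigma\coloneqq\sigma\setminus\{v_i\}$.

The $d$-faces $\partial_i\sigma$ of a $(d+1)$-face $\sigma$ are divided into \textbf{inputs} and \textbf{outputs} according to one of two conventions:
\begin{itemize}
\item in the \textbf{ordinary case}, $\partial_i\sigma$ is an input for odd $i$ and an output for even $i$;
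\item in the \textbf{dual case}, $\partial_i\sigma$ is an input for even $i$ and an output for odd $i$.
\end{itemize}
We fix either convention. Let $\inp\sigma$ and $\outp\sigma$ be the lists of inputs and outputs in order of increasing $i$, and let $a$ and $b$ be their lengths. Thus $(a,b)=(\lfloor\frac{n-1}{2}\rfloor,\lfloor\frac n2\rfloor)$ in the ordinary case, and the two numbers are exchanged in the dual case.

\begin{defi}
A \textbf{source} of a simplex $\rho$ is a $d$-face of $\rho$ that is not an output of any $(d+1)$-face of $\rho$. The set of sources is denoted by $\Src(\rho)$.
\end{defi}

\subsection{Definition of the equations}\label{subsec:eq}

We use the formulation of \cite{Kas,MM}. Let $X$ be a set and $T\colon X^{\times a}\to X^{\times b}$ a map. Put $p_i\coloneqq\partial_i\Delta^{d+2}$ for $0\leq i\leq d+2$, and let $T(p_i)$ be a copy of $T$ with arguments labeled by $\inp p_i$ and values labeled by $\outp p_i$. Composing the $T(p_i)$ with $i$ even along equal labels gives the \textbf{even side}. The $T(p_i)$ with $i$ odd give the \textbf{odd side}.

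Let us spell out these composites. Each $d$-face $\tau$ of $\Delta^{d+2}$ lies in exactly two facets $p_i$ and $p_j$, where $i<j$, and
\[
\tau=\partial_{j-1}p_i=\partial_ip_j .
\]
\begin{itemize}
\item If $i\equiv j \pmod 2$, then $\tau$ is an output of one facet and an input of the other. It is an internal label of one side and is absent from the other side. Which facet has $\tau$ as an output depends only on the parity of $i$, so each side is composed in increasing or in decreasing order of the indices.
\item If $i\not\equiv j\pmod 2$, then $\tau$ is an input of both facets or an output of both. Accordingly, it is a free input of both sides or a free output of both sides.
\end{itemize}
The free inputs are therefore exactly the sources of $\Delta^{d+2}$, and both sides are maps
\[
\Map(\Src(\Delta^{d+2}),X)\longrightarrow\Map(\{\text{free outputs}\},X).
\]
Their equality is the \textbf{$\boldsymbol n$-gon equation} in the ordinary case and the \textbf{dual $\boldsymbol n$-gon equation} in the dual case. When it holds, we call $T$ a \textbf{solution}.

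\subsection{Definition of colorings}

\begin{defi}[\cite{MM}]
Let $T\colon X^{\times a}\to X^{\times b}$ be any map and let $N\geq d$. A \textbf{$\boldsymbol T$-coloring} of $\Delta^N$ is a map $c$ from the set of $d$-faces of $\Delta^N$ to $X$ such that
\begin{equation}\label{eq:col}
c(\outp\sigma)=T(c(\inp\sigma))
\end{equation}
for all $(d+1)$-faces $\sigma$. These maps form a set $\Col_T(\Delta^N)$.
\end{defi}

Restriction to faces makes these sets into a semi-simplicial set $\Col_T$, which by convention has a single element in each degree below $d$. Note that $\Col_T(\Delta^d)=X$ and that $\Col_T(\Delta^{d+1})$ is the graph of $T$. Restriction to the sources defines
\[
r_N\colon\Col_T(\Delta^N)\longrightarrow\Map(\Src(\Delta^N),X)\qquad(N\geq d).
\]

\section{Extension of colorings}\label{sec:ext}

Throughout this section, $T\colon X^{\times a}\to X^{\times b}$ is an arbitrary map.

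\subsection{Colorings of \texorpdfstring{$\Delta^{d+2}$}{the (d+2)-simplex}}

\begin{lem}\label{lem:eq}
The map $T$ is a solution if and only if $r_{d+2}$ is surjective.
\end{lem}

\begin{proof}
Let $f\colon\Src(\Delta^{d+2})\to X$. Evaluating one side at $f$ assigns colors to the labels of that side, in the only way that extends $f$ and satisfies \eqref{eq:col} on the facets of that side. Every $d$-face is a label of some side, and the two sides share only the sources and the free outputs. Hence $f$ extends to a $T$-coloring exactly when the two sides take the same value at $f$.
\end{proof}

\begin{ex}
Take the ordinary case with $n=5$, and write $T(x,y)=(x\circ y,x\cdot y)$. Color the sources $034$, $023$, $012$ of $\Delta^4$ by $x$, $y$, $z$. The internal labels $123$, $013$, $024$ receive the colors $y\circ z$, $y\cdot z$, $x\cdot y$. Each of the free outputs $234$, $124$, $014$ receives a color from both sides, and these agree when
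\begin{gather*}
(x\circ(y\cdot z))\circ(y\circ z)=x\circ y,\qquad
(x\circ(y\cdot z))\cdot(y\circ z)=(x\cdot y)\circ z,\\
x\cdot(y\cdot z)=(x\cdot y)\cdot z.
\end{gather*}
These are the three components of $T_{12}T_{13}T_{23}=T_{23}T_{12}$.
\end{ex}

\subsection{Colorings of \texorpdfstring{$\Delta^{N}$}{an arbitrary simplex}}

For $d$-faces of $\Delta^N$, write $\tau\lessdot\tau'$ if some $(d+1)$-face has $\tau$ as an input and $\tau'$ as an output. The next lemma allows recursion and induction along $\lessdot$ on the finite set of $d$-faces. It is known (\cite[Lemma~4.4]{MM}; compare \cite[Theorem~3.1]{Ste}), and we prove it by the argument used for cubes in \cite[Section~3.3]{KST}.

\begin{lem}\label{lem:acyclic}
The relation $\lessdot$ has no cycles.
\end{lem}

\begin{proof}
In a step $\tau\lessdot\tau'$, one vertex enters and one leaves. In $\tau\cup\tau'$, the position of the entering vertex has the parity of the inputs, and that of the leaving vertex has the other parity. Given a cycle, let $v$ be the least vertex that enters or leaves at some step. Since the cycle closes, $v$ does both. But the vertices below $v$ never change, so $v$ has the same position on both occasions, a contradiction.
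\end{proof}

\begin{prop}\label{prop:ext}
If $r_{d+2}$ is surjective, then $r_N$ is bijective for all $N\geq d$.
\end{prop}

\begin{proof}
For an output $\tau$ of $\sigma$, let $T_{\sigma,\tau}(c)$ denote the component of $T(c(\inp\sigma))$ labeled by $\tau$. It depends only on the values of $c$ on the inputs of $\sigma$, and \eqref{eq:col} says that $c(\tau)=T_{\sigma,\tau}(c)$ for every output $\tau$ of $\sigma$.

Let $f\colon\Src(\Delta^N)\to X$. For each $d$-face $\tau\notin\Src(\Delta^N)$, choose a $(d+1)$-face $s(\tau)$ having $\tau$ as an output. By Lemma~\ref{lem:acyclic}, there is exactly one extension $c$ of $f$ to all $d$-faces such that
\begin{equation}\label{eq:rec}
c(\tau)=T_{s(\tau),\tau}(c)\qquad\text{for all }\tau\notin\Src(\Delta^N).
\end{equation}
Any $T$-coloring extending $f$ satisfies \eqref{eq:rec}, so it only remains to show that $c$ is a $T$-coloring. If $N\leq d+1$, there is at most one $(d+1)$-face, and this is just \eqref{eq:rec}.

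Let $N\geq d+2$. Since $r_{d+2}$ is surjective, each $(d+2)$-face $\rho$ has a $T$-coloring $c_\rho$ that agrees with $c$ on $\Src(\rho)$. We prove by induction on $\tau$ along $\lessdot$ that
\begin{equation}\label{eq:claim}
c_\rho(\tau)=c(\tau)\qquad\text{for all $(d+2)$-faces }\rho\supset\tau .
\end{equation}
If $\tau\in\Src(\rho)$, this holds by the choice of $c_\rho$. Otherwise $\tau$ is an output of some $\sigma\subset\rho$, and in particular $s(\tau)$ is defined. Each of $\sigma$ and $s(\tau)$ adds one vertex to $\tau$, so some $(d+2)$-face $\rho'$ contains both. By the induction hypothesis, $c_\rho=c=c_{\rho'}$ on the inputs of $\sigma$, and $c_{\rho'}=c$ on the inputs of $s(\tau)$. As $c_\rho$ and $c_{\rho'}$ are $T$-colorings, we obtain
\begin{equation}\label{eq:chain}
\begin{split}
c_\rho(\tau)=T_{\sigma,\tau}(c_\rho)&=T_{\sigma,\tau}(c_{\rho'})=c_{\rho'}(\tau)\\
&=T_{s(\tau),\tau}(c_{\rho'})=T_{s(\tau),\tau}(c)=c(\tau).
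\end{split}
\end{equation}
This proves \eqref{eq:claim}. Every $(d+1)$-face lies in some $(d+2)$-face $\rho$, where $c=c_\rho$, so $c$ is a $T$-coloring.
\end{proof}

\section{Relation to the higher Segal conditions}\label{sec:segal}

\subsection{Higher Segal semi-simplicial sets}

For $N\geq d$, let $\mathcal N^N_d$ (resp.\ $\mathcal P^N_d$) be the set of $d$-faces $\tau$ of $\Delta^N$ such that $i$ is odd (resp.\ even) whenever $\tau=\partial_i\sigma$ for a face $\sigma$ of $\Delta^N$. By definition,
\begin{equation}\label{eq:src}
\Src(\Delta^N)=
\begin{cases}
\mathcal N^N_d&\text{in the ordinary case,}\\
\mathcal P^N_d&\text{in the dual case.}
\end{cases}
\end{equation}
For even $d$, let $\mathcal L(N,d)$ and $\mathcal U(N,d)$ be the posets of nonempty faces of members of $\mathcal N^N_d$ and of $\mathcal P^N_d$, respectively. For odd $d$, exchange the roles of $\mathcal N^N_d$ and $\mathcal P^N_d$. If $Z$ is a semi-simplicial set, $z\in Z_N$, and $\sigma$ is a nonempty face of $\Delta^N$, we write $z|_\sigma\in Z_{\dim\sigma}$ for the corresponding face of $z$.

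\begin{defi}[\cite{Dyc,MM,Pog}]
We call $Z$ \textbf{lower $\boldsymbol d$-Segal} if, for every $N\geq d$, restriction gives a bijection
\[
Z_N\longrightarrow\lim_{\sigma\in\mathcal L(N,d)^{\mathrm{op}}}Z_{\dim\sigma}.
\]
Replacing $\mathcal L$ by $\mathcal U$ defines \textbf{upper $\boldsymbol d$-Segal}, and \textbf{fully $\boldsymbol d$-Segal} means that both conditions hold.
\end{defi}

Call $Z$ \textbf{reduced} if $Z_N$ is a singleton for all $N<d$. The reduced lower, upper, and fully $d$-Segal objects form full subcategories $d\Seg^{<d}_{\mathcal L}$, $d\Seg^{<d}_{\mathcal U}$, and $d\Seg^{<d}$ of the category of semi-simplicial sets.

The solutions $(X,T)$ form a category, denoted by $n\Gon$ in the ordinary case and by $n\Gon^*$ in the dual case. A morphism $(X,T)\to(Y,U)$ is a map $\alpha\colon X\to Y$ with $\alpha^{\times b}\circ T=U\circ\alpha^{\times a}$. The bijective solutions span a full subcategory $n\Gon^{\mathrm{bij}}$ of $n\Gon$.

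\subsection{The equivalence of categories}

\begin{thm}[{Mihalache--Mochida \cite[Theorem~7.3]{MM}}]\label{thm:main}
The assignment $(X,T)\mapsto\Col_T$ gives the following equivalences, where $k\geq1$ in (1)--(3) and $k\geq2$ in (4) and (5):
\begin{enumerate}[label=(\arabic*)]
\item $(2k+1)\Gon\simeq(2k-2)\Seg^{<2k-2}_{\mathcal L}$;
\item $(2k+1)\Gon^*\simeq(2k-2)\Seg^{<2k-2}_{\mathcal U}$;
\item $(2k+1)\Gon^{\mathrm{bij}}\simeq(2k-2)\Seg^{<2k-2}$;
\item $2k\Gon\simeq(2k-3)\Seg^{<2k-3}_{\mathcal U}$;
\item $2k\Gon^*\simeq(2k-3)\Seg^{<2k-3}_{\mathcal L}$.
\end{enumerate}
\end{thm}

\begin{proof}
We prove (1), (2), (4), and (5) together. For reduced $Z$, faces of dimension below $d$ impose no constraints, so the limits above are products over the $d$-faces. By \eqref{eq:src}, the Segal condition in each of the four statements says that
\begin{equation}\label{eq:segal}
Z_N\longrightarrow\Map(\Src(\Delta^N),Z_d),\qquad z\longmapsto(\tau\mapsto z|_\tau),
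\end{equation}
is bijective for all $N\geq d$. For $Z=\Col_T$ this map is $r_N$. If $T$ is a solution, it is bijective by Lemma~\ref{lem:eq} and Proposition~\ref{prop:ext}. Hence $\Col_T$ lies in the stated category.

\smallskip
\emph{Morphisms.} A semi-simplicial map $\Col_T\to\Col_U$ commutes with restriction to $d$-faces. It therefore has the form $c\mapsto\alpha\circ c$, where $\alpha\colon X\to Y$ is its component in degree $d$. Conversely, a map $\alpha$ defines a semi-simplicial map by this formula exactly when it carries $T$-colorings to $U$-colorings. Since \eqref{eq:col} is imposed on one $(d+1)$-face at a time, it is enough to test this on $\Delta^{d+1}$. There it says that $\alpha$ carries the graph of $T$ into the graph of $U$, that is, $\alpha^{\times b}\circ T=U\circ\alpha^{\times a}$. So $(X,T)\mapsto\Col_T$ is a fully faithful functor.

\smallskip
\emph{Objects.} Let $Z$ be reduced, with all the maps \eqref{eq:segal} bijective, and put $X\coloneqq Z_d$. For $z\in Z_N$ with $N\geq d$, define $c_z(\tau)\coloneqq z|_\tau$ on the $d$-faces of $\Delta^N$. The sources of $\Delta^{d+1}$ are its inputs, so by \eqref{eq:segal} in degree $d+1$ there is a unique map $T\colon X^{\times a}\to X^{\times b}$ with
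\[
T(c_w(\inp\Delta^{d+1}))=c_w(\outp\Delta^{d+1})\qquad\text{for all }w\in Z_{d+1}.
\]
Taking $w=z|_\sigma$ for each $(d+1)$-face $\sigma$ shows that every $c_z$ is a $T$-coloring. Thus $z\mapsto c_z$ defines a semi-simplicial map $\eta\colon Z\to\Col_T$, and the bijection \eqref{eq:segal} factors as
\[
Z_N\xrightarrow{\ \eta_N\ }\Col_T(\Delta^N)\xrightarrow{\ r_N\ }\Map(\Src(\Delta^N),X).
\]
In particular $r_{d+2}$ is surjective. By Lemma~\ref{lem:eq}, $T$ is a solution. By Proposition~\ref{prop:ext}, every $r_N$ is bijective, and hence so is every $\eta_N$. Therefore $Z\cong\Col_T$, and the functor is essentially surjective.

\smallskip
\emph{Bijective solutions.} To deduce (3) from (1), we check that a solution $T$ of the $(2k+1)$-gon equation is bijective if and only if $\Col_T$ is upper $d$-Segal. The upper Segal map in degree $d+1$ is the projection $(x,T(x))\mapsto T(x)$ from the graph of $T$, so the upper condition forces $T$ to be bijective. Conversely, suppose that $T$ is bijective. Each side of the dual equation for $T^{-1}$ is the corresponding side for $T$ with all arrows reversed, and so is its inverse. Hence $T^{-1}$ solves the dual equation. Its colorings are exactly the $T$-colorings, so $\Col_T$ is upper $d$-Segal by (2).
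\end{proof}

\begin{rem}
The proofs in Section~\ref{sec:ext} never use that different faces carry copies of the same set or the same map. Suppose that each $d$-face of $\Delta^N$ has its own set of colors and each $(d+1)$-face has its own map. If the resulting non-constant equation holds on every $(d+2)$-face, the same argument shows that any choice of colors on the sources extends uniquely to a coloring.
\end{rem}

\end{document}
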